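\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\newcommand\MM[2]{\ensuremath{\mathrm{MM}_{#1.#2}}}
\newcommand\HH{\mathrm{H}}
\newcommand\hh{\mathrm{h}}
\newcommand\cc{\mathrm{c}}
\newcommand\TT{\mathrm{T}}
\newcommand\RR{\mathbf{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cU{\mathcal{U}}
\newcommand\bw[1]{{\textstyle\bigwedge^{#1}}}
\newcommand\biv[1]{\bw2\TT_{#1}}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Aut{Aut}
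\newcommand\heading[1]{\par\medskip\noindent\textbf{#1.}}

\title{Bivector fields on Fano 3-folds via vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomology of $\biv{X}$ for every smooth Fano 3-fold without computer algebra. In higher Picard rank the main tools are a vanishing criterion and a pushforward formula for conic bundles. This reproves the theorem of Belmans--Fatighenti--Tanturri, with one necessary correction: the cohomology jumps in the family \MM{2}{6}.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we give a short proof, by hand, of the description of the Hochschild cohomology of Fano 3-folds found by Belmans, Fatighenti and Tanturri \cite{BFT}.

\heading{Fano 3-folds and their Hochschild cohomology}
By work of Iskovskikh and Mori--Mukai, smooth Fano 3-folds form 105 deformation families \cite{IP,MM81}. The Hochschild--Kostant--Rosenberg theorem splits the Hochschild cohomology of such a variety $X$ into the spaces $\HH^p(X,\bw{q}\TT_X)$. For $q\neq2$ their dimensions follow at once from $\dim\Aut(X)$ and the tabulated invariants $\cc_1^3$, $\rho$, $\hh^{1,2}$, so the problem is the case $q=2$. Write
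\[
  \mathrm{b}(X)=\bigl(\hh^0(X,\biv X),\ \hh^1(X,\biv X),\ \hh^2(X,\biv X)\bigr).
\]
The family \MM{2}{6} has two kinds of members: (a) divisors of bidegree $(2,2)$ in $\PP^2\times\PP^2$, and (b) double covers of the flag 3-fold $W\subset\PP^2\times\PP^2$ with anticanonical branch divisor.

\begin{alphatheorem}\label{thm:main}
Let $X$ be a Fano 3-fold. Then $\HH^3(X,\biv X)=0$. For the following 23 families $\mathrm{b}(X)$ is as listed.
\begin{center}
\begin{tabular}{lc@{\qquad}lc@{\qquad}lc}
\toprule
\MM{1}{1} & $(0,0,35)$ & \MM{2}{2} & $(0,0,6)$ & \MM{3}{1} & $(0,2,1)$\\
\MM{1}{2} & $(0,0,15)$ & \MM{2}{3} & $(1,3,1)$ & \MM{3}{2} & $(2,6,0)$\\
\MM{1}{3} & $(0,0,7)$ & \MM{2}{5} & $(1,3,0)$ & \MM{3}{4} & $(2,3,0)$\\
\MM{1}{4} & $(0,0,3)$ & \MM{2}{6}(a) & $(0,0,1)$ & \MM{3}{5} & $(3,4,0)$\\
\MM{1}{5} & $(0,0,1)$ & \MM{2}{6}(b) & $(1,1,1)$ & \MM{7}{1} & $(5,6,0)$\\
\MM{1}{11} & $(3,0,7)$ & \MM{2}{7} & $(0,1,0)$ & \MM{8}{1} & $(4,12,0)$\\
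\MM{1}{12} & $(6,0,1)$ & \MM{2}{8} & $(3,1,1)$ & \MM{9}{1} & $(3,18,0)$\\
\MM{2}{1} & $(1,2,7)$ & \MM{2}{10} & $(1,2,0)$ & \MM{10}{1} & $(2,24,0)$\\
\bottomrule
\end{tabular}
\end{center}
For every member of the other 82 families $\mathrm{b}(X)=(\cc_1^3-18-\rho+\hh^{1,2},0,0)$. In particular $\mathrm{b}(X)$ is constant in each family except \MM{2}{6}. The dimensions for $q=0,1,3$ are given in Lemma~\ref{lem:general} and Appendix~\ref{app}.
\end{alphatheorem}

\heading{A correction, and Poisson structures}
These are the values of \cite[Theorem~A]{BFT}, apart from \MM{2}{6}(b). That theorem asserts constancy in all families, with the value $(0,0,1)$ for \MM{2}{6}, and at this one point it is false. Indeed, $W=\{\sum x_iy_i=0\}$ carries the contact form $\sum x_i\,\mathrm{d}y_i\in\HH^0(W,\Omega^1_W(1,1))$. On the double cover $X$ the bundle $\cO(1,1)$ becomes $\omega_X^\vee$, so this form pulls back to a non-zero section $\theta$ of $\Omega_X^1\otimes\omega_X^\vee\cong\biv X$. By Theorem~\ref{thm:main} it spans the bivector fields. It is not Poisson, as $\theta\wedge\mathrm{d}\theta\neq0$. Thus the absence of non-zero Poisson structures in \MM{2}{6}, deduced in \cite{BFT}, remains true.

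\heading{On the methods}
The proof in \cite{BFT} embeds each family in a toric variety or a product of Grassmannians. It evaluates the resulting Koszul complexes by computer for 100 families, and treats five more separately. For $\rho\geq2$ we use the contractions of $X$ instead. The main observation is that a splitting $-K_X=A+B$ gives
\[
  -K_X-2A=K_X+2B,
\]
which has no higher cohomology when $B$ is nef and big. Together with a multiplication map on an elliptic curve, this yields a vanishing criterion (Theorem~\ref{thm:criterion}). The criterion and toric Bott vanishing settle 59 of the 88 families with $\rho\geq 2$. The other 29 are covered by three exact sequences: one for conic bundles, one for blowups of graphs, and one for blowups of pencils. For $\rho=1$ the Euler sequence and Akizuki--Nakano vanishing do most of the work. All arguments apply to every member of a family.

\heading{Relation to other works}
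Lemmas~\ref{lem:general} and~\ref{lem:blowup} occur in \cite{BFT}, and we include their short proofs. Totaro \cite{To} studies the same blowup formula, and proves Bott vanishing for 37 rigid Fano 3-folds. His reduction to toric varieties is close in spirit to Section~\ref{sec:graphs}. Proposition~\ref{prop:rank-one-twist} extends from $\HH^0$ to $\HH^1$ an argument of Jahnke--Radloff \cite{JR}, who also found that a contact form supplies the bivector field on \MM{1}{9}. Splittings of $-K_X$ go back to Mori--Mukai \cite{MM81,MM83}. Testing a multiplication map on a curve section is a classical device, see \cite{Fu}.

\heading{Notation}
The ground field is algebraically closed of characteristic~0, and Fano 3-folds are smooth. We take the numbering and descriptions of the families from \cite{MM81} and \cite[Chapter~12]{IP}. In tables $\rho.n$ stands for \MM{\rho}{n}. We put $H=-K_X$ and omit pullbacks of divisors from the notation. We write $Q$ for the quadric 3-fold, $V_1,\dots,V_5$ for members of $\MM{1}{11},\dots,\MM{1}{15}$, and $V_7$ for the blowup of $\PP^3$ in a point. On $\FF_1$, the pullback of a line is $l$ and the exceptional curve is $e$. A sheaf is \emph{acyclic} if all its cohomology, including $\HH^0$, vanishes.

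\section{Polyvector fields and contractions}
\subsection{General results}
Besides the Borel--Weil--Bott theorem we use the following vanishing theorems on a smooth projective variety $Y$.
\begin{itemize}
\item (Kodaira--Akizuki--Nakano) For $L$ ample, $\HH^p(\Omega^q_Y(L))=0$ if $p+q>\dim Y$, and $\HH^p(\Omega^q_Y(-L))=0$ if $p+q<\dim Y$.
\item (Kawamata--Viehweg) For $L$ nef and big, $\cO(K_Y+L)$ has no higher cohomology.
\item (Toric Bott vanishing \cite[Theorem~2.4]{Mus}) For $Y$ toric and $L$ ample, $\Omega_Y^q(L)$ has no higher cohomology.
\end{itemize}

\begin{lemma}\label{lem:general}
On a Fano 3-fold $X$ we have $\HH^p(\bw{q}\TT_X)=0$ for $p>q$, and $\omega_X^\vee$ has no higher cohomology. Moreover $\hh^0(\TT_X)=\dim\Aut(X)$, and
\[
\chi(\TT_X)=\tfrac12\cc_1^3-18+\rho-\hh^{1,2},\qquad
\chi(\biv X)=\cc_1^3-18-\rho+\hh^{1,2},\qquad
\chi(\omega_X^\vee)=\tfrac12\cc_1^3+3.
\]
\end{lemma}

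\begin{proof}
Apply Kodaira--Akizuki--Nakano to $\bw{q}\TT_X=\Omega_X^{3-q}(H)$ and $\omega_X^\vee=\Omega^3_X(2H)$. The space $\HH^0(\TT_X)$ is the Lie algebra of $\Aut(X)$. By Riemann--Roch the three Euler characteristics are
\[
\tfrac12\cc_1^3-\tfrac{19}{24}\cc_1\cc_2+\tfrac12\cc_3,\qquad
\cc_1^3-\tfrac{17}{24}\cc_1\cc_2-\tfrac12\cc_3,\qquad
\tfrac12\cc_1^3+\tfrac18\cc_1\cc_2 .
\]
Now substitute $\cc_1\cc_2=24\chi(\cO_X)=24$ and $\cc_3=2+2\rho-2\hh^{1,2}$.
\end{proof}

Hence any two entries of $\mathrm{b}(X)$ determine the third. We abbreviate $\chi=\chi(\biv X)$.

\subsection{Blowups and conic bundles}
\begin{lemma}\label{lem:blowup}
Let $\pi\colon X\to Y$ be the blowup of a smooth projective 3-fold in a smooth, possibly disconnected, curve $Z$. Then
\[
\HH^\bullet(X,\biv X)\cong\HH^\bullet(X,\pi^*\Omega^1_Y(H))\cong\HH^\bullet(Y,\biv Y\otimes\cI_Z).
\]
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor. The cokernel of $\pi^*\Omega_Y^1(H)\hookrightarrow\Omega_X^1(H)$ is $\Omega^1_{E/Z}(H)$. It has degree $-1$ on the fibres of $E\to Z$, so it is acyclic. The second isomorphism follows from $H=-K_Y-E$ and $\RR\pi_*\cO(-E)=\cI_Z$.
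\end{proof}

A \emph{conic bundle} is a morphism $f\colon X\to S$ onto a smooth surface whose fibres are all plane conics; $\PP^1$-bundles are allowed. Then $\cE=\RR f_*\cO(H)$ is a vector bundle of rank~3, and $X$ embeds as a divisor in $P=\operatorname{Proj}\operatorname{Sym}\cE$, the tautological class $\xi$ restricting to $H$ \cite[\S6]{MM83}. Let $\Delta\subset S$ be the discriminant.

\begin{lemma}\label{lem:conic}
The higher direct images of $\biv X$ under $f$ vanish, and there is an exact sequence
\[
0\to\Omega_S^1\otimes\cE\to f_*\biv X\to\cL\to0,\qquad
\cL=\omega_S^{\otimes2}\otimes\det\cE\cong\cO_S(-K_S-\Delta).
\]
\end{lemma}

\begin{proof}
Put $M=K_S+\cc_1(\cE)$. Since $K_P=-3\xi+M$, adjunction gives $X\in|2\xi-M|$. Thus $\Delta\sim2\cc_1(\cE)-3M$, which identifies the two expressions for $\cL$. Consider
\begin{gather*}
0\to f^*\Omega^1_S(H)\to\Omega^1_X(H)\to\Omega^1_{X/S}(H)\to0,\\
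0\to\omega_X(M)\to\Omega^1_{P/S}(\xi)|_X\to\Omega^1_{X/S}(H)\to0 .
\end{gather*}
Both are exact on the left, as the first maps are generically injective maps of vector bundles. The bundles $\Omega^1_{\PP^2}(\pm1)$ are acyclic, so $\RR f_*$ kills the middle term of the second sequence. Therefore $\RR f_*\Omega^1_{X/S}(H)=\RR f_*\omega_X(M)[1]=\omega_S(M)=\cL$. Now push forward the first sequence.
\end{proof}

\section{Vanishing of higher cohomology}\label{sec:vanishing}
\subsection{The criterion}
\begin{theorem}\label{thm:criterion}
Let $X$ be a Fano 3-fold with a morphism $\varphi\colon X\to Y$ which is one of the following:
\begin{enumerate}
\item[(a)] the blowup of a smooth, possibly disconnected, curve $Z$, where $Y=\PP^3$ and $\deg Z\leq6$, or $Y=Q$ and $\deg Z\leq5$;
\item[(b)] a conic bundle over $Y=\PP^2$ with $\deg\Delta\leq5$;
\item[(c)] a conic bundle over $Y=\PP^1\times\PP^1$ with both degrees of $\Delta$ at most $3$.
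\end{enumerate}
Let $A$ be the pullback of $\cO(1)$, or in case (c) of either $\cO(1,0)$ or $\cO(0,1)$. Suppose that $B=H-A$ is nef and big, for both choices of $A$ in case (c). Then $\biv X$ has no higher cohomology.
\end{theorem}

\begin{proof}
By Kawamata--Viehweg vanishing none of
\begin{equation}\label{eq:kv}
H=K_X+2H,\qquad B=K_X+(H+B),\qquad H-2A=K_X+2B
\end{equation}
has higher cohomology. In cases (b) and (c) the bound on $\Delta$ ensures the same for $\cL$. So by Lemmas~\ref{lem:blowup} and~\ref{lem:conic} it suffices to show that $\varphi^*\Omega_Y^1(H)$ has no higher cohomology. In case (c) this is the sum of the two bundles $\cO(H-2A)$, and we are done.

Otherwise let $\psi\colon X\to\PP^n$ be the morphism given by $|A|$. Then $\psi=\varphi$, unless $Y=Q$, when $\varphi^*\Omega_Q^1(H)$ is the quotient of $\psi^*\Omega^1_{\PP^4}(H)$ by $\cO(H-2A)$. By \eqref{eq:kv} and the Euler sequence
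\[
0\to\psi^*\Omega^1_{\PP^n}(H)\to\HH^0(X,A)\otimes\cO(B)\to\cO(H)\to0,
\]
it remains to prove the surjectivity of
\[
\mu\colon\HH^0(X,A)\otimes\HH^0(X,B)\to\HH^0(X,H).
\]

Let $D\in|A|$ be general. It is a plane or quadric blown up in $\deg Z$ points, or a conic bundle over a line with $\deg\Delta$ singular fibres. So it is a smooth rational surface with $K_D^2\geq3$, and $-K_D=B|_D$ is nef. On such a weak del Pezzo surface $|-K_D|$ is base point free \cite[\S8.3]{Do}, and so contains a smooth elliptic curve $C$. A second general member of $|A|$ meets $D$ in a smooth rational curve $\Gamma$. Hence $\HH^1(D,-A)=0$, and
\[
A\cdot C=\Gamma^2+2\geq2,\qquad B\cdot C=K_D^2\geq3 .
\]
The four restriction maps
\[
\HH^0(X,A)\to\HH^0(D,A)\to\HH^0(C,A),\qquad
\HH^0(X,B)\to\HH^0(D,B)\to\HH^0(C,B)
\]
are onto. Indeed, their cokernels embed in $\HH^1(\cO_X)$, $\HH^1(D,K_D+A)=\HH^1(D,-A)^\vee$, $\HH^1(X,H-2A)$ and $\HH^1(\cO_D)$, which all vanish.

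On a curve of genus $g$, multiplication of sections of two line bundles of degrees at least $2g$ and $2g+1$ is surjective \cite[Theorem~6]{Mum}. So, modulo the image of $\mu$, any $s\in\HH^0(X,H)$ vanishes on $C$. Then $s|_D$ is the equation of $C$, a section of $B|_D$, times a section of $A|_D$. Both factors lift to $X$, so we may assume that $s$ vanishes on $D$. Then $s$ is the equation of $D$ times a section of $B$, and lies in the image of $\mu$.
\end{proof}

\subsection{Picard rank 2}
Here the splitting comes from Mori theory. The variety $X$ has two extremal contractions $\varphi_1,\varphi_2$. Let $A_i$ be the pullback under $\varphi_i$ of the ample generator of the Picard group, and let $m_i$ be the length of the contracted ray. By \cite[Theorem~5.1]{MM83},
\begin{equation}\label{eq:mm}
H=m_2A_1+m_1A_2 .
\end{equation}

\begin{proposition}\label{prop:rank-two}
In the following 22 families $\biv X$ has no higher cohomology.
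\begin{center}\small
\begin{tabular}{ll}
\toprule
$\varphi_1$ & family (degree of $Z$ or $\Delta$)\\\midrule
blowup of $\PP^3$ & 2.12 (6), 2.15 (6), 2.19 (5), 2.22 (4), 2.25 (4), 2.27 (3), 2.28 (3), 2.30 (2)\\
blowup of $Q$ & 2.17 (5), 2.21 (4), 2.23 (4), 2.26 (3), 2.29 (2), 2.31 (1)\\
conic bundle over $\PP^2$ & 2.9 (5), 2.11 (5), 2.13 (4), 2.16 (4), 2.18 (4), 2.20 (3), 2.24 (3), 2.32 (0)\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Both contractions are recorded in the classification \cite{MM81,MM83}; see also \cite{Pr}. By \eqref{eq:mm} the class $H-A_1=(m_2-1)A_1+m_1A_2$ is nef. For 2.18, 2.24, 2.25, 2.27, 2.29, 2.31 and 2.32 the map $\varphi_2$ is a quadric fibration or a $\PP^1$-bundle. Then $m_2=2$, so $H-A_1$ is ample. In the other cases $\varphi_2$ is birational, so $A_2$ is big. Theorem~\ref{thm:criterion} applies in both situations.
\end{proof}

\subsection{Higher Picard rank}
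Now the splitting is read off from the Mori--Mukai description. In Table~\ref{tab:split} an entry ``$Y$; $Z$'' means the blowup of $Y$ in $Z$. The class $a$ is the hyperplane class of $\PP^3$, of $Q$ or of the cone. The classes $h,h'$ come from $\PP^2$, except that $h'=a$ on $V_7$, and the $F_i$ come from $\PP^1$. The exceptional divisors $E,E_i$ lie over curves, and $E_p$ over the point $p$.

\begin{table}[ht]
\centering\footnotesize
\setlength\tabcolsep{4pt}
\begin{tabular}{llllcc}
\toprule
& family & description & $H$, with $A$ underlined & $\deg Z$, $\deg\Delta$ & $B^3$\\\midrule
(a) & 3.12 & $\PP^3$; line and twisted cubic & $\underline{a}+(a-E_1)+(2a-E_2)$ & 4 & 3\\
& 3.18 & $\PP^3$; line and conic & $\underline{a}+(a-E_1)+(2a-E_2)$ & 3 & 8\\
& 4.6 & $\PP^3$; three lines & $\underline{a}+\sum_i(a-E_i)$ & 3 & 6\\
& 3.15 & $Q$; line and conic & $\underline{a}+(a-E_1)+(a-E_2)$ & 3 & 3\\
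& 3.20 & $Q$; two lines & $\underline{a}+(a-E_1)+(a-E_2)$ & 2 & 6\\\midrule
(b) & 3.7 & $W$; base curve of a pencil in $|h+h'|$ & $\underline{h}+h'+(h+h'-E)$ & 3 & 3\\
& 3.11 & $V_7$; base curve of a pencil in $|h+h'|$ & $\underline{h}+h'+(h+h'-E)$ & 3 & 7\\
& 3.9 & Veronese cone; vertex and plane quartic & $\underline{h}+(2a-E)$ & 4 & 8\\
& 3.13 & $W$; curve of bidegree $(2,2)$ & $\underline{h}+(h+2h'-E)$ & 2 & 6\\
& 3.14 & $\PP^3$; $p$ and plane cubic & $\underline{(a-E_p)}+(3a-E_p-E)$ & 3 & 11\\
& 3.16 & $V_7$; twisted cubic through $p$ & $\underline{(a-E_p)}+a+(2a-E_p-E)$ & 2 & 10\\
& 3.23 & $V_7$; conic through $p$ & $\underline{(a-E_p)}+a+(2a-E_p-E)$ & 1 & 15\\
& 3.24 & divisor $l+h$ in $\FF_1\times\PP^2$ & $\underline{h}+h+(2l-e)$ & 1 & 15\\\midrule
(c) & 3.3 & divisor $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$ & $\underline{F_1}+\underline{F_2}+h$ & $(3,3)$ & 3\\
& 3.17 & divisor $(1,1,1)$ in $\PP^1\times\PP^1\times\PP^2$ & $\underline{F_1}+\underline{F_2}+2h$ & $(0,0)$ & 12\\
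& 4.1 & divisor $(1,1,1,1)$ in $(\PP^1)^4$ & $\underline{F_1}+\underline{F_2}+F_3+F_4$ & $(2,2)$ & 6\\
& 4.2 & quadric cone; vertex and elliptic quartic & $\underline{F_1}+\underline{F_2}+(2a-E)$ & $(2,2)$ & 10\\
& 3.6 & $\PP^3$; line and elliptic quartic & $\underline{(a-E_1)}+\underline{(2a-E_2)}+a$ & $(2,3)$ & 7, 4\\
& 3.10 & $Q$; two conics & $\underline{(a-E_1)}+\underline{(a-E_2)}+a$ & $(2,2)$ & 8\\
& 4.7 & $W$; a fibre of each projection & $\underline{(h-E_1)}+\underline{(h'-E_2)}+h+h'$ & $(1,1)$ & 15\\
\bottomrule
\end{tabular}
\medskip
\caption{Splittings of the anticanonical class}\label{tab:split}
\end{table}

\begin{proposition}\label{prop:higher-rank}
The bundle $\biv X$ has no higher cohomology in the 20 families of Table~\ref{tab:split}, and in the 17 toric families 2.33--2.36, 3.25--3.31, 4.9--4.12, 5.2, 5.3.
\end{proposition}

\begin{proof}
For the toric families this is Bott vanishing. For the others we check the hypotheses of Theorem~\ref{thm:criterion}.

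\emph{The conic bundles.} In 3.7, 3.9, 3.11, 3.13, 3.14, 3.16, 3.23 and 4.2 we blow up a $\PP^1$-bundle in a curve which embeds in the base. This gives a conic bundle, and $\Delta$ is the image of the curve.

In 3.3, 3.17, 3.24 and 4.1, $X$ is a divisor in a product $Y\times T$ of surfaces, ample on $T$. It contains no $\{y\}\times T$, since the two partial derivatives of its equation along $Y$ would have a common zero there. So the fibres are conics. For 3.3 and 4.1, $\Delta$ is the determinant of a matrix of $(1,1)$-forms of size $3$, resp.~$2$. For 3.24 it parametrises the lines through a point, and for 3.17 it is empty.

In 3.6 and 3.10 the fibres are plane sections of irreducible quadrics, and in 4.7 they are $(1,1)$-curves on products of two lines. The degrees of $\Delta$ are the numbers $8-K_D^2$ for general members $D$ of the two pencils.

\emph{Positivity.} Apart from 3.13, every summand in the table is base point free. It is either pulled back from a base point free class, or given by equations which cut out the relevant centre as a scheme. So $B$ is nef.

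For 3.13, the class $2h'-E$ is that of the strict transform $D'$ of the preimage in $W$ of a conic. As $B=h+D'$, it suffices to test nefness on $D'$. The bundle $\TT_{\PP^2}(-1)$ restricts to $\cO_{\PP^1}(1)^{\oplus2}$ on a conic, so $D'\cong\PP^1\times\PP^1$ and $h$ has degree~1 on both rulings. Since $H$ is ample, $B=H-h$ is nef on $D'$.

Finally $B$ is big because $B^3>0$. To obtain the last column expand $\cc_1^3=(A+B)^3$, using $AB^2=K_D^2$. This gives $B^3=\cc_1^3-3K_D^2-\gamma$, with $\gamma=10,14,6,0$ for $Y=\PP^3,Q,\PP^2,\PP^1\times\PP^1$.
\end{proof}

\section{The remaining cases}\label{sec:remaining}
\subsection{Explicit conic bundles}
In ten families we can write down the bundle $\cE$ of Lemma~\ref{lem:conic}.

\begin{proposition}\label{prop:conic}
Theorem~\ref{thm:main} holds for 2.2, 2.6, 2.8, 3.1, 3.2, 3.4, 3.8, 3.19, 4.4 and 5.1.
\end{proposition}

\begin{proof}
Suppose $X$ is a conic bundle which is a double cover of a $\PP^1$-bundle $q\colon Y\to S$, branched in a member of $|2N|$. Then
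\begin{equation}\label{eq:cover}
\cE=q_*\cO(-K_Y-N)\oplus q_*\cO(-K_Y-2N).
\end{equation}
For 2.2 we have $Y=\PP^1\times\PP^2$ and $N=(1,2)$. For 2.6(b), 2.8 and 3.1 we have $Y=W$, $V_7$ and $(\PP^1)^3$, with $2N=-K_Y$. For 2.6(a) we have $H=(1,1)$. For 3.2, $X$ is a member of $|2\zeta+(2,3)|$ on $\PP(\cO\oplus\cO(-1,-1)^{\oplus2})$ over $\PP^1\times\PP^1$, with $\zeta$ tautological, so $H=\zeta+(2,1)$. We obtain the following table.
\begin{center}\small
\begin{tabular}{lcllcc}
\toprule
family & $S$ & $\cE$ & $\cL$ & $\hh^\bullet(\Omega^1_S\otimes\cE)$ & $\hh^\bullet(\cL)$\\\midrule
2.2 & $\PP^2$ & $\cO(1)^{\oplus2}\oplus\cO(-1)$ & $\cO(-5)$ & $(0,0,0)$ & $(0,0,6)$\\
2.6(a) & $\PP^2$ & $\cO(1)^{\oplus3}$ & $\cO(-3)$ & $(0,0,0)$ & $(0,0,1)$\\
2.6(b) & $\PP^2$ & $\TT_{\PP^2}\oplus\cO$ & $\cO(-3)$ & $(1,1,0)$ & $(0,0,1)$\\
2.8 & $\PP^2$ & $\cO(2)\oplus\cO(1)\oplus\cO$ & $\cO(-3)$ & $(3,1,0)$ & $(0,0,1)$\\
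3.1 & $\PP^1\times\PP^1$ & $\cO(1,1)^{\oplus2}\oplus\cO$ & $\cO(-2,-2)$ & $(0,2,0)$ & $(0,0,1)$\\
3.2 & $\PP^1\times\PP^1$ & $\cO(2,1)\oplus\cO(1,0)^{\oplus2}$ & $\cO(0,-3)$ & $(2,4,0)$ & $(0,2,0)$\\
\bottomrule
\end{tabular}
\end{center}
In each row $\HH^0(\cL)=\HH^2(\Omega^1_S\otimes\cE)=0$. So the connecting maps vanish, and $\mathrm{b}(X)$ is the sum of the last two columns.

\emph{The family 3.4.} Here $X$ is the blowup of a member $X'$ of 2.18 in a smooth fibre of $f\colon X'\to\PP^2$, say over $p$. By Lemma~\ref{lem:blowup} and the projection formula we need the cohomology of $f_*\biv{X'}\otimes\cI_p$. Formula \eqref{eq:cover} with $Y=\PP^1\times\PP^2$ and $N=(1,1)$ gives $\cE=\cO(2)^{\oplus2}\oplus\cO(1)$ and $\cL=\cO(-1)$ for $X'$. The bundle $\Omega^1_{\PP^2}(2)$ is generated by its three sections, whilst $\Omega^1_{\PP^2}(1)$ and $\cO(-1)$ are acyclic. So $\hh^\bullet(\Omega^1_{\PP^2}\otimes\cE\otimes\cI_p)=(2,2,0)$ and $\hh^\bullet(\cL\otimes\cI_p)=(0,1,0)$, whence $\mathrm{b}(X)=(2,3,0)$.

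In the last four families $S$ is toric, $\cE$ is an iterated extension of ample line bundles, and $\cL$ has no higher cohomology, as we now check. Toric Bott vanishing on $S$ then finishes the proof.

\emph{The family 3.8.} This is a divisor of class $l+2h$ in $\FF_1\times\PP^2$. Over $\FF_1$ it has $\cE=\cO(2l-e)^{\oplus3}$ and $\cL=\cO(-e)$.

\emph{The family 3.19.} This is the blowup $X_0$ of $Q$ in two non-collinear points $p_1,p_2$, with exceptional divisors $G_1,G_2$. It lies in the blowup $\PP(\cO(1)\oplus\cO^{\oplus2})\to\PP^2$ of $\PP^4$ in the line $p_1p_2$, and $H=a+2h$. So $\cE=\cO(3)\oplus\cO(2)^{\oplus2}$ and $\cL=\cO(1)$. The first summand comes from $H-G_1-G_2=3h$.

\emph{The family 4.4.} This is the blowup $X_1$ of $X_0$ in the strict transform of a conic $C\ni p_1,p_2$, which is a smooth fibre. So $X_1=X_0\times_{\PP^2}\FF_1$, with $\cE=\cO(3l-e)\oplus\cO(2l-e)^{\oplus2}$ and $\cL=\cO(l-e)$.

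\emph{The family 5.1.} This is the blowup of $\operatorname{Bl}_CQ$ in the exceptional lines over three points $p_1,p_2,p_3\in C$. Blowing up the first two lines gives $X_1$. The third line $\ell\subset X_1$ is a section over $e$, so $X$ is again a conic bundle over $\FF_1$, with
\[
\cE=\ker\bigl(\cO(3l-e)\oplus\cO(2l-e)^{\oplus2}\to\cO_\ell(-K_{X_1})\bigr).
\]
As $\ell$ misses $G_1\cup G_2$, the first summand maps onto the target. So $\cE$ is an extension of $\cO(2l-e)^{\oplus2}$ by $\cO(3l-2e)$. The bundle $\cL=\cO(l-2e)$ has degree $-1$ on the ruling of $\FF_1$, so it is acyclic.
\end{proof}

\subsection{Products and blowups of graphs}\label{sec:graphs}
For a surface $S$ we have
\begin{equation}\label{eq:product}
\biv{\PP^1\times S}=(\cO\boxtimes\omega_S^\vee)\oplus(\cO(2)\boxtimes\TT_S).
\end{equation}

\begin{proposition}\label{prop:graphs}
Theorem~\ref{thm:main} holds for 3.5, 3.21, 3.22, 4.3, 4.5, 4.8, 4.13, and for $\rho\geq6$.
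\end{proposition}

\begin{proof}
If $\rho\geq6$ then $X=\PP^1\times S$ for a del Pezzo surface of degree $d=11-\rho\leq5$. Here $\hh^\bullet(\omega_S^\vee)=(d+1,0,0)$ and $\hh^\bullet(\TT_S)=(0,10-2d,0)$, so $\mathrm{b}(X)=(d+1,30-6d,0)$.

In the other cases $X$ is the blowup of $\PP^1\times S$ in the graph $Z$ of a map $\Delta\to\PP^1$ of degree $m$, where $\Delta\subset S$ is a smooth rational curve.
\begin{center}\small
\begin{tabular}{lcccc}
\toprule
family & $S$ & $\Delta$ & $\TT_S|_\Delta$ & $m$\\\midrule
3.22, 3.5 & $\PP^2$ & conic & $\cO(3)^{\oplus2}$ & 0, 5\\
3.21 & $\PP^2$ & line & $\cO(2)\oplus\cO(1)$ & 2\\
4.5 & $\FF_1$ & $l$ & $\cO(2)\oplus\cO(1)$ & 2\\
4.8, 4.3, 4.13 & $\PP^1\times\PP^1$ & $(1,1)$ & $\cO(2)^{\oplus2}$ & 0, 2, 3\\
\bottomrule
\end{tabular}
\end{center}
For 4.5 we have first blown up the curve of bidegree $(1,0)$ in $\PP^1\times\PP^2$. Tensor \eqref{eq:product} with
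\[
0\to\cO\boxtimes\cO_S(-\Delta)\to\cI_Z\to\cO(-1)\boxtimes\cO_\Delta(-m)\to0 .
\]
In each row $S$ is toric and $-K_S-\Delta$ is ample. So $\omega_S^\vee(-\Delta)$ and $\TT_S(-\Delta)=\Omega^1_S(-K_S-\Delta)$ have no higher cohomology. Lemma~\ref{lem:blowup} and the K\"unneth formula give
\[
\HH^i(X,\biv X)\cong\HH^i(\Delta,\TT_S|_\Delta(-m))^{\oplus2}\qquad\text{for }i>0 .
\]
This vanishes except for 3.5 and $i=1$, where it has dimension~4 and $\chi=-1$.
\end{proof}

\subsection{Picard rank 1}
Let $\cO(1)$ be the ample generator of the Picard group and $\iota$ the index, so that $\biv X=\Omega_X^1(\iota)$. By the classification of Iskovskikh and Mukai (\cite{IP,Muk}, \cite[Theorem~1.1]{BKM}), every $X$ with $\rho=1$ is one of the following:
\begin{enumerate}
\item[(i)] a complete intersection of degrees $d_j\geq2$ in the smooth locus of a weighted projective space $\PP(w_0,\dots,w_n)$ (1.1--1.4, $V_1,\dots,V_4$, $Q$, $\PP^3$);
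\item[(ii)] a complete intersection in $\Sigma=\Gr(2,5)$, $\operatorname{OGr}_+(5,10)$, $\Gr(2,6)$, $\operatorname{LGr}(3,6)$ or the adjoint variety of $\mathrm{G}_2$ (1.5--1.9, $V_5$);
\item[(iii)] a double cover of $V_5$ branched in a member of $|\cO(2)|$ (the rest of 1.5);
\item[(iv)] the zero scheme of a section of $\cN=(\bw2\cU^\vee)^{\oplus3}$ on $\Gr(3,7)$ (1.10).
\end{enumerate}

\begin{proposition}\label{prop:rank-one-twist}
In cases (i)--(iii) we have $\HH^1(\Omega_X^1(1))=0$. Moreover $\hh^0(\Omega^1_X(1))$ is $1$ for 1.9, and $0$ otherwise.
\end{proposition}

\begin{proof}
Line bundles on $X$ have no $\HH^1$ or $\HH^2$, by Kodaira vanishing.

(i) Let $R$ be the graded coordinate ring of $X$, and $r_t=\dim R_t=\hh^0(\cO_X(t))$. The Euler and conormal sequences combine to
\[
0\to\bigoplus_j\cO(-d_j)\to\bigoplus_i\cO(-w_i)\to\cG\to0,\qquad 0\to\Omega_X^1\to\cG\to\cO\to0 .
\]
The first gives $\HH^1(\cG(t))=0$. For $t>0$ the map $\HH^0(\cG(t))\to R_t$ is onto, being induced by $(g_i)\mapsto\sum w_ix_ig_i$. So for $t>0$
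\begin{equation}\label{eq:wci}
\begin{gathered}
\hh^0(\Omega_X^1(t))=\sum_ir_{t-w_i}-\sum_jr_{t-d_j}-r_t,\\
\HH^1(\Omega^1_X(t))=0,\qquad
\HH^2(\Omega_X^1(t))\subseteq\bigoplus_j\HH^3(\cO_X(t-d_j)).
\end{gathered}
\end{equation}
The first expression is $0$ for $t=1$, and $\binom{r_1}{2}$ for $t=2$.

(ii) Let $\alpha$ be the simple root defining $\Sigma$, and $\varpi$ the corresponding fundamental weight. The irreducible homogeneous bundle of highest weight $\varpi-\alpha$ is acyclic by Borel--Weil--Bott, since $\langle\varpi-\alpha,\alpha^\vee\rangle=-1$. For the first four $\Sigma$ this bundle is $\Omega^1_\Sigma(1)$. For $\mathrm{G}_2$ it is the quotient of $\Omega^1_\Sigma(1)$ by the trivial line bundle spanned by the contact form. So $\Omega^1_\Sigma(1)$ has only $\HH^0$, of dimension $\varepsilon=0$, resp.~$1$.

Let $d_1,\dots,d_c$ be the degrees of the equations of $X$, with $c=\dim\Sigma-3$, and let $s$ of them equal~1. The Koszul resolution of $\Omega^1_\Sigma(1)|_X$ has terms $\Omega^1_\Sigma(1-d_J)$ in degree $-|J|$, where $J\subseteq\{1,\dots,c\}$ and $d_J=\sum_{j\in J}d_j$. If $d_J\geq2$, the term has no cohomology in degrees $\leq c+1$ by Akizuki--Nakano, so it contributes only to total degrees $\geq2$. Each of the $s$ terms $\Omega^1_\Sigma$ has just a one-dimensional $\HH^1$, which lies in total degree~0. Hence $\Omega^1_\Sigma(1)|_X$ has $\hh^0=\varepsilon+s$ and $\hh^1=0$. The twisted conormal bundle $\bigoplus_j\cO_X(1-d_j)$ has $\hh^0=s$ and $\hh^1=\hh^2=0$, and the claim follows.

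(iii) Let $g\colon X\to V_5$ be the cover, branched in the K3 surface $S$. By \cite[Lemma~3.16]{EV} we have $g_*\Omega^1_X(1)=\Omega^1_{V_5}(1)\oplus\Omega^1_{V_5}(\log S)$. The first summand has no $\HH^0$ or $\HH^1$ by (ii). The same holds for the second, by the residue sequence: $\HH^0(\cO_S)\to\HH^1(\Omega^1_{V_5})$ sends $1$ to the class of $S$, so is bijective, and $\HH^1(\cO_S)=0$.
\end{proof}

\begin{proposition}\label{prop:rank-one}
Theorem~\ref{thm:main} holds for $\rho=1$.
\end{proposition}

\begin{proof}
For 1.1--1.9 use Proposition~\ref{prop:rank-one-twist} and $\chi=35,15,7,3,1,0,0,0,1$. For $V_d$ with $d\leq4$ we have $r_1=d+2$, so \eqref{eq:wci} gives $\hh^0=3,6,10,15$ and $\hh^1=0$, whilst $\chi=10,7,10,15$. For $Q$ and $\PP^3$ it gives $\hh^1=\hh^2=0$.

For $V_5$ the Koszul resolution of $\Omega^1_\Sigma(2)|_X$ involves $\Omega^1_\Sigma(2-j)$ in degree $-j$, for $0\leq j\leq3$. By Borel--Weil--Bott on $\Gr(2,5)$, this bundle has only $\HH^0$ for $j=0$, has only $\HH^1$ for $j=2$, and is acyclic for $j=1,3$. So $\Omega^1_\Sigma(2)|_X$ has no higher cohomology, and neither has its quotient $\Omega_X^1(2)$ by $\cO_X(1)^{\oplus3}$.

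For 1.10, let $\cU$ and $\cQ$ be the tautological sub- and quotient bundles. By the conormal sequence it suffices to show that $\cN^\vee(1)=(\cU^\vee)^{\oplus3}$ and $\Omega^1_{\Gr}(1)=\bw2\cU^\vee\otimes\cQ^\vee$ have no higher cohomology on $X$. By the Koszul complex it is enough that their tensor products with $\bw{j}\cN^\vee$ have no cohomology in degrees $>j$.

The summands of $\bw{j}\cN^\vee$ are Schur powers $(\mathrm{S}^\lambda\cU^\vee)(-j)$, with $3\geq\lambda_1\geq\lambda_2\geq\lambda_3\geq0$ and $|\lambda|=j$. By Pieri's rule the tensor products are sums of bundles $\mathrm{S}^\nu\cU^\vee$, resp.~$\mathrm{S}^\nu\cU^\vee\otimes\cQ^\vee$, with $\nu_i\geq\lambda_i-j$. Consider the sequence
\[
(x_1,x_2,x_3,t,3,2,1),\qquad x_i=\nu_i+8-i,\qquad t=4\text{, resp.~}5 .
\]
By Borel--Weil--Bott there is cohomology only if its entries are distinct, and then only in the degree $n$ which counts the pairs in increasing order. So each $x_i$ is $\geq5$, equal to $4$, or $\leq0$, and contributes accordingly $0$, at most $1$, or $4$ to $n$. Note that $x_1>x_2>x_3$ and $x_1\geq7-\lambda_2-\lambda_3>0$.
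\begin{itemize}
\item If $x_2\leq0$ then $\lambda_1+\lambda_3\geq6$, so $j=9\geq n$.
\item If $x_2>0\geq x_3$ then $\lambda_1+\lambda_2\geq5$, so $j\geq5\geq n$.
\item If $x_3=4$ then $j\geq1\geq n$, and if $x_3\geq5$ then $n=0$.
\end{itemize}
Thus $n\leq j$ in all cases.
\end{proof}

\subsection{Blowups of pencils}
\begin{proposition}\label{prop:pencils}
Theorem~\ref{thm:main} holds for 2.1, 2.3, 2.5, 2.10, 2.14, 2.7 and 2.4.
\end{proposition}

\begin{proof}
In this order, $X$ is the blowup of $Y=V_1,\dots,V_5,Q,\PP^3$ in the intersection $Z$ of two members of $|\cO(\iota-1)|$, where $\iota$ is the index of $Y$. By Lemma~\ref{lem:blowup} we need the cohomology of the last term of
\[
0\to\Omega_Y^1(2-\iota)\to\Omega^1_Y(1)^{\oplus2}\to\biv Y\otimes\cI_Z\to0 .
\]
Proposition~\ref{prop:rank-one-twist} gives $\hh^0(\biv X)=\hh^1(\Omega^1_Y(2-\iota))$. This is $1$ for $\iota=2$, and $0$ for $\iota\geq3$ by Akizuki--Nakano.

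If $\iota=2$ then $Z$ is elliptic. The bundle $\biv Y|_Z$ is an extension of $\cO_Z(2)$ by $\cO_Z(1)^{\oplus2}$, so it has no $\HH^1$. Hence $\hh^2(\biv X)=\hh^2(\biv Y)=7,1,0,0,0$. As $\chi=6,-1,-2,-1,1$, we get $\hh^1=2,3,3,2,0$.

If $\iota\geq3$ then $\HH^2(\Omega_Y^1(1))=0$ by \eqref{eq:wci}. Also $\HH^3(\Omega^1_Y(2-\iota))=\HH^0(\TT_Y(-2))^\vee=0$, by the Euler sequence of the ambient projective space. So $\hh^2(\biv X)=0$, and $\hh^1=-\chi$ is $1$ for 2.7 and $0$ for 2.4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:general} gives the vanishing of $\HH^3$ and the Euler characteristic. Propositions \ref{prop:rank-two}, \ref{prop:higher-rank}, \ref{prop:conic}, \ref{prop:graphs}, \ref{prop:rank-one} and \ref{prop:pencils} treat disjoint sets of $22$, $37$, $10$, $12$, $17$ and $7$ families, hence all $105$.
\end{proof}

\appendix
\section{Dimensions for Fano 3-folds}\label{app}
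For reference we list $\cc_1^3$ in the order of the classification, with $\hh^{1,2}$ as a subscript when it is non-zero.
\begin{itemize}
\item[$\rho=1$:] $2_{52}$, $4_{30}$, $6_{20}$, $8_{14}$, $10_{10}$, $12_7$, $14_5$, $16_3$, $18_2$, $22$, $8_{21}$, $16_{10}$, $24_5$, $32_2$, $40$, $54$, $64$.
\item[$\rho=2$:] $4_{22}$, $6_{20}$, $8_{11}$, $10_{10}$, $12_6$, $12_9$, $14_5$, $14_9$, $16_5$, $16_3$, $18_5$, $20_3$, $20_2$, $20_1$, $22_4$, $22_2$, $24_1$, $24_2$, $26_2$, $26$, $28$, $30$, $30_1$, $30$, $32_1$, $34$, $38$, $40_1$, $40$, $46$, $46$, $48$, $54$, $54$, $56$, $62$.
\item[$\rho=3$:] $12_8$, $14_3$, $18_3$, $18_2$, $20$, $22_1$, $24_1$, $24$, $26_3$, $26$, $28_1$, $28$, $30$, $32_1$, $32$, $34$, $36$, $36$, $38$, $38$, $38$, $40$, $42$, $42$, $44$, $46$, $48$, $48$, $50$, $50$, $52$.
\item[$\rho=4$:] $24_1$, $28_1$, $30$, $32$, $32$, $34$, $36$, $38$, $40$, $42$, $44$, $46$, $26$.
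\item[$\rho=5$:] $28$, $36$, $36$.
\item[$\rho\geq6$:] $66-6\rho$.
\end{itemize}
Theorem~\ref{thm:main} turns these into the dimensions for $q=2$. By Lemma~\ref{lem:general} the only other dimensions which can be non-zero are
\[
\hh^0(\cO_X)=1,\qquad \hh^0(\omega_X^\vee)=\tfrac12\cc_1^3+3,\qquad
\hh^0(\TT_X)=\dim\Aut(X),\qquad \hh^1(\TT_X)=\dim\Aut(X)-\chi(\TT_X).
\]
As in \cite{BFT}, we take $\dim\Aut(X)$ from \cite[Theorem~1.2 and Table~1]{CPS}. Its smallest value in a family is $4$ for 2.28; it is $1$ for 3.9, 3.13, 3.14 and 4.2; it is $3$ for $\rho\geq7$; and it is $\max(\chi(\TT_X),0)$ otherwise. It is non-constant exactly in 1.10, 2.20, 2.21, 2.22, 2.24, 2.26, 3.5, 3.8, 3.10, 3.12, 3.13 and 4.13. This recovers all entries of \cite[Appendix~A]{BFT}, where the entry for \MM{2}{6} is that of type~(a).

\end{document}
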